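\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rev}{rev}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{The Approximation Ratio of ReLZ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The Lempel--Ziv (LZ) parsing of a long text is expensive to compute in limited memory. ReLZ, proposed by Kosolobov, Valenzuela, Navarro, and Puglisi, approximates it in two stages: the text is parsed relative to its prefix of length $\ell$, and the resulting sequence of phrases is parsed by LZ. Its authors showed that the number $\hat z$ of ReLZ phrases can exceed the number $z$ of LZ phrases by a factor of $\Omega(\log n)$, where $n$ is the text length, and conjectured that this is the worst case.

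We disprove the conjecture and show that the worst-case ratio $\hat z/z$ is $\Theta(n^{1/3})$. More precisely, we prove that $\hat z = O(z\kappa\log\frac{2n}{z\kappa^2})$ for every text over every alphabet, where $\kappa=\min\{z,\sqrt{\ell},\sqrt{n/z}\}$. In particular, $\hat z$ is always $O(z^2\log n)$ and $O(\sqrt{nz})$. We then construct binary strings that attain our bound, up to a constant factor, whenever $n^{\varepsilon}\le z\le n^{1-\varepsilon}$ for a fixed $\varepsilon>0$ and $100\le\ell\le n/2$. This determines the worst-case ratio for each such prefix size: it is $\Theta(\sqrt{\ell}\log\frac{2n}{\ell^{3/2}})$ up to $\ell=n^{2/3}$, and $\Theta(n^{1/3})$ from there on.
\end{abstract}

\section{Introduction}

The Lempel--Ziv (LZ) parsing~\cite{LZ76,LZ77} splits a text of length $n$ into the smallest possible number $z$ of phrases, each of which is a single symbol or a copy of an earlier substring. The value $z$ governs the size of many compressed indexes, and other compression methods for repetitive data are commonly judged by how far from it they can be.

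For several methods this distance is now known to be polylogarithmic. Both the number of runs in the Burrows--Wheeler transform~\cite{KK20} and the size of the LZ-End parsing~\cite{KS22} are $O(z\log^2 n)$.\footnote{All logarithms without an explicit base are binary.} A logarithmic separation between LZ-End and LZ was recently obtained in~\cite{BGJ26}, and the worst-case ratio of the lex-parse to LZ was shown to be $\Theta(\log n)$ in~\cite{SF26}. Other methods lose a polynomial factor: for instance, LZ78 can be $\Theta((n/\log n)^{2/3})$ times larger than the smallest grammar~\cite{BHH19}.

The standard linear-time algorithms for LZ index the whole text, which has motivated a search for approximations that need less memory (see, e.g., \cite{FGGK15,EN26}). One of them is ReLZ, due to Kosolobov, Valenzuela, Navarro, and Puglisi~\cite{KVNP20}. It indexes a prefix of length $\ell$, parses the rest of the text against this prefix by Relative Lempel--Ziv (RLZ)~\cite{KPZ10}, and runs LZ on the sequence of phrases so obtained. In the experiments of~\cite{KVNP20}, the final number of phrases $\hat z$ stayed below $2z$.

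Much less is known about the worst case. Kosolobov et al.\ proved that $\hat z=O(n/\log_\sigma n)$ on an alphabet of size $\sigma$, and deduced that a suitable encoding of ReLZ attains the $k$th order empirical entropy. They also constructed ternary strings with $\hat z=\Omega(z\log n)$ \cite[Th.~2]{KVNP20}, conjectured that this is tight, and left open the problem of bounding $\hat z$ from above in terms of $z$. Gagie~\cite{Gagie22} later showed that the second stage can be replaced by a different algorithm that yields the exact LZ parsing. For ReLZ itself, we are not aware of any subsequent improvement in either direction.

In this paper we show that the conjecture is false and determine the approximation ratio of ReLZ: it is $\Theta(n^{1/3})$, even on a binary alphabet. This follows from the more detailed bound
\[
\hat z=O\Bigl(z\kappa\log\frac{2n}{z\kappa^2}\Bigr),\qquad\text{where }\kappa=\min\bigl\{z,\sqrt{\ell},\sqrt{n/z}\bigr\},
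\]
which holds for all texts and all $\ell\ge1$ (Theorem~\ref{thm:upper}). The bound is tight, including the logarithm, for $n^\varepsilon\le z\le n^{1-\varepsilon}$ and $100\le\ell\le n/2$ (Theorem~\ref{thm:lower}); we do not claim tightness outside this range. As a consequence, we obtain the worst-case ratio for each of these prefix sizes separately (Theorem~\ref{thm:ratio}). The conjectured ratio $O(\log n)$ turns out to hold in this range only when $\ell$ is bounded by a constant.

ReLZ loses against LZ because RLZ can cut different occurrences of one string at different places. The main step of the upper bound is to show that, after RLZ has read a string with no short period, it can cut a given continuation of comparable length in only $O(\min\{z,\sqrt\ell\})$ ways. The counting behind this step combines LZ phrase boundaries with periodicity, as in the work of Kempa and Kociumaka~\cite{KK20} and Pape-Lange~\cite{PL20}. To pass from substring counts to phrase counts we use the argument of Raskhodnikova et al.~\cite{RRRS13} (see also~\cite{KNP23}). The lower bound keeps the idea of~\cite{KVNP20} to force RLZ phrases of a fixed length and to append shifted copies of one string. We achieve this with a reference of length quadratic, rather than exponential, in the phrase length. The logarithmic factor in Theorem~\ref{thm:lower} comes from a construction of Shibata and Fujie~\cite{SF26}.

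Sections~\ref{sec:prelim} and~\ref{sec:relz} fix the notation and recall the definition of ReLZ. We prove the upper bound in Section~\ref{sec:upper}. Section~\ref{sec:lower} gives the matching constructions and derives the approximation ratio.

\section{Preliminaries}\label{sec:prelim}

For a string $W$, we write $|W|$ for its length, $W[i]$ for its $i$th symbol, and $W[i,j]$ for $W[i]\cdots W[j]$. A \emph{fragment} is a non-empty substring taken together with its position. A fragment is \emph{new} if it is the leftmost occurrence of the string that it spells.

An \emph{LZ-like parsing} of $W$ is a partition of $W$ into fragments, called \emph{phrases}, such that every phrase longer than one symbol has an occurrence starting further to the left; the two occurrences may overlap. The \emph{LZ parsing} is built from left to right by always taking the longest possible phrase. We denote its size by $z(W)$. No LZ-like parsing of $W$ has fewer phrases \cite[Th.~1]{LZ76}, and $z(W')\le z(W)$ for every prefix $W'$ of $W$.

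A fragment that does not contain the last position of any phrase lies inside a phrase of length at least two, so it is not new. This gives the following standard lemma, which says that the phrase ends form a string attractor~\cite{KP18}.

\begin{lemma}\label{lem:new}
Every new fragment of $W$ contains the last position of an LZ phrase. Hence, $W$ has at most $z(W)$ pairwise disjoint new fragments and at most $m\,z(W)$ distinct substrings of any length $m$.
\end{lemma}

An integer $p\ge1$ is a \emph{period} of $W$ if $W[i]=W[i+p]$ for $1\le i\le|W|-p$. The smallest period is denoted by $\per(W)$. By the theorem of Fine and Wilf~\cite{FW65}, a string of length at least $p+p'$ with periods $p$ and $p'$ also has period $\gcd(p,p')$. We need three well-known consequences.

\begin{lemma}\label{lem:per}
(a) If two fragments with smallest periods $p$ and $p'$ share at least $p+p'$ positions, then $p=p'$ and their union has period $p$.

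(b) If $\per(W)=p$ and a one-symbol extension $W'$ of $W$, to the left or to the right, does not have period $p$, then $\per(W')>|W|-p$.

(c) If $\per(W)=p$, then every substring of $W$ of length at least $2p$ has smallest period $p$, and the $p$ cyclic shifts of $W[1,p]$ are distinct.
\end{lemma}
\begin{proof}
In (a), the common part has period $\gcd(p,p')$ and contains a full period of each fragment, so both fragments have period $\gcd(p,p')$. Claim (b) and the first part of (c) follow by applying (a) to two nested fragments. If two cyclic shifts of $W[1,p]$ were equal, then $W[1,p]$ would be a power of a shorter string, whose length would be a period of $W$.
\end{proof}

A \emph{$p$-run} of $W$ is a fragment of length at least $2p$ with smallest period $p$ that cannot be extended inside $W$ without losing this period. Two distinct $p$-runs share fewer than $p$ positions, since otherwise their union would have period $p$.

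\section{ReLZ Parsing}\label{sec:relz}

Let $T$ be a text of length $n$ and let $1\le\ell\le n$. Write $T=RS$, where $R=T[1,\ell]$ is the \emph{reference}. The first stage of ReLZ~\cite{KVNP20} parses $R$ by LZ and $S$ by RLZ. That is, each phrase of $S$ is the longest prefix of the unparsed part of $S$ that occurs in $R$, or a single symbol if this prefix is empty. The phrases of $R$ and $S$ are then viewed as the symbols of a string $T'$, two such \emph{metasymbols} being equal when the phrases are equal as strings. The second stage computes the LZ parsing of $T'$. Expanding the metasymbols gives the \emph{ReLZ parsing} of $T$, which has $\hat z=z(T')$ phrases.

Let $W$ be a string of length $w$ and consider an occurrence of $W$ in $S$. A number $c\in\{0,\ldots,w-1\}$ is a \emph{cut} of this occurrence if an RLZ phrase begins at its symbol $W[c+1]$. The set of all cuts is the \emph{trace} of the occurrence. For $0\le c<w$, put $f_W(c)=c+\max\{1,m\}$, where $m$ is the length of the longest prefix of $W[c+1,w]$ that occurs in $R$. The definition of RLZ gives the following properties.
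\begin{enumerate}
\item[(P1)] The function $f_W$ is non-decreasing, because a suffix of a substring of $R$ is a substring of $R$.
\item[(P2)] If $c$ is a cut and $f_W(c)<w$, then the next cut is $f_W(c)$; if $f_W(c)=w$, there is no next cut. Thus, $W$ and one cut determine all later cuts.
\item[(P3)] An RLZ phrase of length at least two occurs in $R$. If it is followed in $T$ by a symbol $a$, then none of its occurrences in $R$ is followed in $R$ by $a$.
\item[(P4)] If the first cut $c$ is positive, then $W[1,c]$ is a proper suffix of an RLZ phrase. In particular, the first cut is at most $f_W(0)$.
\end{enumerate}

For a real number $z$ with $1\le z\le n$, we put
\[
\kappa=\min\bigl\{z,\sqrt\ell,\sqrt{n/z}\bigr\}\qquad\text{and}\qquad B(n,z,\ell)=z\kappa\log\frac{2n}{z\kappa^2}.
\]
Both $\kappa$ and the logarithm are at least $1$.

\section{Upper Bound}\label{sec:upper}

Throughout this section, $T=RS$ is a text over an arbitrary alphabet, $z$ is a number with $z(T)\le z\le n$, and $\mu=8\min\{z,\sqrt\ell\}$. All hidden constants are absolute. Our goal is to count the fragments of $S$ that differ either as strings or in their traces. We start with the places at which a match against $R$ can stop.

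Let $Q$ be a string of length $q$ and let $0<t<q$. We call $t$ a \emph{right fork} of $Q$ if $Q[1,t]$ has an occurrence in $R$ that is not followed in $R$ by $Q[t+1]$. Symmetrically, $t$ is a \emph{left fork} if $Q[t+1,q]$ has an occurrence in $R$ that is not preceded by $Q[t]$. An occurrence that touches the corresponding end of $R$ qualifies in both definitions.

\begin{lemma}\label{lem:forks}
The following statements hold, and so do their left-right mirror images.

(a) If $|Q|=q$ and $\per(Q[1,m])>q/8$, then $Q$ has at most $\mu$ right forks $t\ge m$.

(b) For every $p$, the $p$-runs of $R$ have at most $\mu$ distinct lengths. For every string $P$ of length $p$, at most $\mu$ distinct cyclic shifts of $P$ are suffixes of $p$-runs of $R$.
\end{lemma}
\begin{proof}
Mark the last position of every LZ phrase of $R$. At most $z$ positions are marked, among them $1$ and $\ell$, and every substring of $R$ has an occurrence in $R$ containing a marked position. We use only these facts, and they are preserved by reversal.

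(a) For each right fork $t\ge m$, we choose a position $a_t$ such that the longest common prefix of $R[a_t,\ell]$ and $Q$ has length exactly $t$. If $Q[1,t]$ is a suffix of $R$, we take the start of this suffix. Otherwise, $Q[1,t]\,b$ occurs in $R$ for a symbol $b\ne Q[t+1]$, and we take the start of an occurrence that contains a marked position. The positions $a_t$ are distinct, and each lies in $(x-q,x]$ for some marked $x$. Since $Q[1,m]$ occurs at all of them, any two are at distance at least $\per(Q[1,m])>q/8$. Their number is therefore at most $8z$, and also at most $8\ell/q+1$. As there are fewer than $q$ forks, it is also at most $\min\{q,8\ell/q+1\}\le4\sqrt\ell$.

(b) Pad each $p$-run with the adjacent symbol on either side, where this symbol exists. Suppose that $R[s_1,e_1]$, $R[s_2,e_2]$, $R[s_3,e_3]$ are $p$-runs with $s_1<s_2<s_3$. Then $e_1\le s_2+p-2$ and $s_3\ge e_2-p+2\ge s_2+p+1$. So every position belongs to at most two padded $p$-runs. If a run touches neither end of $R$, then every occurrence of its padded string is again a padded $p$-run, and one of these occurrences contains a marked position. Hence, the $p$-runs spell at most $2z+2\le 8z$ distinct strings, which bounds both quantities in (b).

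Further, the total length of the $p$-runs is at most $2\ell$. They therefore have at most $2\sqrt\ell$ distinct lengths. Their number is at most $\ell/p$, so they end with at most $\min\{p,\ell/p\}\le\sqrt\ell$ distinct cyclic shifts of $P$.
\end{proof}

A string with a long periodic prefix can have many right forks without being periodic itself. We now show that this cannot happen if the right forks are interleaved with left forks. An interval of integers in $[1,q-1]$ is \emph{mixed} for $Q$ if it contains a left fork and a right fork of $Q$, possibly equal.

\begin{lemma}\label{lem:mixed}
Suppose that a string $Q$ of length $q$ has at least $10\mu$ pairwise disjoint mixed intervals. Then $\per(Q)\le q/8$, and no set of $2\per(Q)$ consecutive integers contains all these intervals.
\end{lemma}
\begin{proof}
All but at most one of the intervals lie in $(0,q/2]$ or in $[q/2,q)$. Since $\mu\ge8$, we may assume by symmetry that more than $4\mu+2$ of them lie in $[q/2,q)$, and we discard the others. Put $p=\per(Q[1,\lceil q/2\rceil])$. Lemma~\ref{lem:forks}(a) gives $p\le q/8$. Let $Q[1,e]$ be the longest prefix of $Q$ with period $p$, so that $e\ge q/2$ and $\per(Q[1,e])=p$.

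Consider a right fork $t$ with $q/2\le t<e$. Some occurrence of $Q[1,t]$ in $R$ is not followed by $Q[t+1]=Q[t+1-p]$, and thus it is a suffix of a $p$-run of $R$. Its last $p$ symbols form a cyclic shift of $Q[1,p]$, which determines $t\bmod p$ by Lemma~\ref{lem:per}(c). By Lemma~\ref{lem:forks}(b), such forks have at most $\mu$ residues modulo $p$. Consequently,
\begin{equation}\label{eq:sparse}
\text{any $2p$ consecutive integers include at most $2\mu$ right forks from $[q/2,e)$.}
\end{equation}
If $e=q$, then $\per(Q)=p$ and the lemma follows from~\eqref{eq:sparse}.

Assume that $e<q$. By Lemma~\ref{lem:per}(b), $\per(Q[1,e+1])>e-p>q/8$, so there are at most $\mu$ right forks $t>e$. Adding those counted in~\eqref{eq:sparse} and the point $e$ itself, we find at most $3\mu+1$ right forks $t\ge\max\{q/2,e-2p\}$.

Now let $t\le e-2p$ be a left fork. Some occurrence of $Q[t+1,q]$ in $R$ is not preceded by $Q[t]=Q[t+p]$, and it includes the symbol $Q[e+1]\ne Q[e+1-p]$. Its prefix $Q[t+1,e]$ is therefore a $p$-run of $R$ of length $e-t$. By Lemma~\ref{lem:forks}(b), there are at most $\mu$ such $t$.

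Each of our intervals contains a right fork $t\ge e-2p$, or a left fork $t\le e-2p$, or else the point $e-2p$. So there are at most $4\mu+2$ intervals, a contradiction.
\end{proof}

The next lemma is the key to the upper bound. If many RLZ parsings pass through the same string without merging, then their phrases have many mixed intervals. These phrases are then periodic, and they overlap enough to make the whole string periodic.

\begin{lemma}\label{lem:traces}
Let $X$ and $Y$ be strings with $1\le|Y|\le|X|$ and $\per(X)>|X|/4$. Over all occurrences of $XY$ in $S$, the suffix $Y$ has $O(\mu)$ distinct traces.
\end{lemma}
\begin{proof}
Put $W=XY$ and $f=f_W$. We may ignore the occurrences in which $Y$ has the empty trace. The \emph{exit} of any other occurrence of $W$ is its smallest cut $c\ge|X|$. By (P2), the exit determines the trace of $Y$. Choose one occurrence for every possible exit.

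If the exit of a chosen occurrence is its first cut, then it is a right fork of $W$ by (P4) and (P3). Since $\per(X)>|W|/8$, there are at most $\mu$ such occurrences by Lemma~\ref{lem:forks}(a). Let $k$ be the number of the remaining ones. We assume that $k\ge10\mu+2$ and derive a contradiction.

The \emph{chain} of an occurrence is the sequence of its cuts up to and including the exit. Each of the $k$ chains has at least two elements. The chains are pairwise disjoint, as a common cut would imply a common exit. Let $c_1<c_2<\cdots<c_m$ be their union, so $m\ge2k$. The exits are the $k$ largest of these numbers. The first cuts are the $k$ smallest, because they are at most $f(0)$ by (P4), while all other cuts are at least $f(0)$ by (P1) and (P2). Thus, the non-decreasing function $f$ maps $\{c_1,\ldots,c_{m-k}\}$ bijectively onto $\{c_{k+1},\ldots,c_m\}$, which means that
\begin{equation}\label{eq:shift}
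f(c_i)=c_{i+k}\qquad\text{for }1\le i\le m-k.
\end{equation}

Put $c_0=0$ and $Q_j=W[c_j+1,c_{j+k}]$ for $0\le j\le m-2k+1$. We claim that the interval $(c_{i-1}-c_j,\,c_i-c_j]$ is mixed for $Q_j$ whenever $j+2\le i\le j+k-1$. Note that this interval lies in $[1,|Q_j|-1]$ and that $2\le i\le m-k$.

To find a right fork, take the occurrence whose chain contains $c_i$ and consider the RLZ phrase that ends at its symbol $W[c_i]$. If $i\le k$, then $c_i$ is a positive first cut, and the phrase begins before $W$. If $i>k$, the phrase is $W[c_{i-k}+1,c_i]$, where $i-k<j$. In both cases it has length at least two and ends with $W[c_j+1,c_i]$. By (P3), $c_i-c_j$ is a right fork of $Q_j$.

To find a left fork, note that by~\eqref{eq:shift} the string $W[c_i+1,c_{i+k}]$ occurs in $R$, whereas $W[c_{i-1}+1,c_{i+k}]$ does not. So there is an $a\in(c_{i-1},c_i]$ such that $W[a+1,c_{i+k}]$ occurs in $R$ but $W[a,c_{i+k}]$ does not. The prefix $W[a+1,c_{j+k}]$ of the former string then has an occurrence in $R$ that is not preceded by $W[a]$. Hence, $a-c_j$ is a left fork of $Q_j$, and the claim is proved.

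Each $Q_j$ thus has $k-2\ge10\mu$ disjoint mixed intervals. Writing $p_j=\per(Q_j)$, we obtain from Lemma~\ref{lem:mixed} that
\[
p_j\le|W|/8\le|X|/4\qquad\text{and}\qquad c_{j+k-1}-c_{j+1}>2p_j.
\]
The fragments $Q_j$ and $Q_{j+1}$ share $c_{j+k}-c_{j+1}$ positions, and this number exceeds both $2p_j$ and $2p_{j+1}$. By Lemma~\ref{lem:per}(a), all the $p_j$ are equal, and their common value is a period of the union $W[1,c_{m-k+1}]$ of the fragments $Q_j$. But $c_{m-k+1}$ is an exit, so this union contains $X$. Therefore, $\per(X)\le|X|/4$, which is the required contradiction.
\end{proof}

Lemma~\ref{lem:traces} does not apply directly to a fragment that is preceded by a highly periodic string. We handle such fragments by charging them to runs. Denote by $D_L$ the number of distinct pairs (string, trace) among the fragments of $S$ of length $L$.

\begin{lemma}\label{lem:windows}
For every $L\ge1$, we have $D_L=O(\min\{zL^2,\ z\mu L,\ n\})$.
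\end{lemma}
\begin{proof}
The bound $n$ is trivial. There are at most $zL$ distinct substrings of length $L$, and each has at most $L+1$ traces by (P2), which gives the first bound.

For the second bound, consider a fragment $Y=T[i+1,i+L]$ of $S$. Discarding at most $L$ fragments, we may assume that $i\ge\ell+L$, so that $X=T[i-L+1,i]$ also lies in $S$. There are at most $2zL$ distinct strings $XY$. By Lemma~\ref{lem:traces}, the fragments with $\per(X)>L/4$ therefore contribute $O(z\mu L)$ pairs.

Call a run of $T$ \emph{long} if its length is at least $L$ and its smallest period is at most $L/4$. By Lemma~\ref{lem:per}(a), two distinct long runs share fewer than $L/2$ positions. Hence, an interval of $2L+1$ positions contains $O(1)$ endpoints of long runs and is contained in at most one long run. Let $\mathcal R$ be the set of long runs that come within distance $L$ of the last position of an LZ phrase of $T$. It follows that $|\mathcal R|=O(z)$.

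For each remaining fragment $Y$, we have $p=\per(X)\le L/4$, and $X$ lies in a long $p$-run $T[s,e]$. We distinguish two cases.

Suppose first that $e\ge i+L$, so that $\per(XY)=p$. Split $Y$ into $\lceil L/p\rceil$ pieces of length at most $p$. The $2p$ symbols preceding any piece lie in $XY$ and, by Lemma~\ref{lem:per}(c), form a string with smallest period $p$. Hence, for a fixed string $XY$, every piece has $O(\mu)$ possible traces by Lemma~\ref{lem:traces}. The first cut of $Y$, if it exists, is determined by the first piece with a non-empty trace and by that trace. So $Y$ has $O(\mu L/p)$ traces for each string $XY$. On the other hand, by Lemma~\ref{lem:new}, the leftmost occurrence of $XY$ in $T$ lies in a $p$-run from $\mathcal R$, and a $p$-run has at most $p$ distinct substrings of length $2L$. Each run in $\mathcal R$ thus accounts for $O(\mu L)$ pairs, and the total is $O(z\mu L)$.

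Suppose now that $i\le e<i+L$. If $s\le\ell+1$, then $T[s,e]$ is the unique long run containing $T[\ell+1,\ell+L]$, which leaves at most $L$ values of $i$. Otherwise, $X'=T[s-1,i]$ lies in $S$. We have $|X'|-1\ge L\ge4p$, so Lemma~\ref{lem:per}(b) gives $\per(X')>|X'|-1-p\ge|X'|/4$. By Lemma~\ref{lem:traces}, $Y$ has $O(\mu)$ traces for each string $X'Y$, and it remains to count these strings. The fragment $X'Y$ contains $T[s-1,e+1]$. In the leftmost occurrence of $X'Y$ in $T$, the copy of $T[s,e]$ is therefore again a long run, and it belongs to $\mathcal R$ by Lemma~\ref{lem:new}. This run and the number $i+L-e\in[1,L]$ determine $X'Y$. So there are $O(zL)$ strings $X'Y$, and this case also contributes $O(z\mu L)$ pairs.
\end{proof}

We can now apply the counting argument of~\cite{RRRS13} to fragments equipped with traces.

\begin{theorem}\label{thm:upper}
Let $T$ be a string of length $n$ over any alphabet, let $z(T)\le z\le n$, and let $1\le\ell\le n$. The ReLZ parsing of $T$ with prefix size $\ell$ has
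\[
\hat z=O(B(n,z,\ell))=O\Bigl(z\kappa\log\frac{2n}{z\kappa^2}\Bigr)
\]
phrases, where $\kappa=\min\{z,\sqrt\ell,\sqrt{n/z}\}$.
\end{theorem}
\begin{proof}
At most $z(R)\le z$ ReLZ phrases begin in $R$. Let $x_1<\cdots<x_t$ be the starting positions in $T$ of the others. For $j\le t-2$, the fragment $F_j=T[x_j,x_{j+2}]$ has no earlier occurrence in $S$ with the same trace. Indeed, RLZ phrases begin at the first and the last symbol of $F_j$. Such an occurrence would thus give an earlier occurrence in $T'$ of the concatenation of two consecutive LZ phrases of $T'$, contradicting the greedy choice of the first one.

For every power of two $L\le2n$, let $J_L$ be the set of all $j\le t-2$ with $L/2\le x_{j+2}-x_j<L$. If $j_1<\cdots<j_5$ belong to $J_L$, then $x_{j_5}\ge x_{j_3}+L/2\ge x_{j_1}+L$. So any $L$ consecutive positions contain $x_j$ for at most four indices $j\in J_L$.

Discard the $O(1)$ indices $j\in J_L$ for which $x_j$ is within distance $2L$ of an end of $S$. For every other $j\in J_L$, consider the $L$ fragments of length $2L$ that start in $(x_j-L,x_j]$. They lie in $S$ and contain $F_j$, so each is the leftmost fragment of $S$ with its pair (string, trace). Every fragment is obtained from at most four indices $j$. By Lemma~\ref{lem:windows},
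\[
|J_L|\le 4D_{2L}/L+O(1)=O(\min\{zL,\ z\mu,\ n/L\}+1).
\]

We sum over $L$. The minima with $L\le\kappa$ and those with $L\ge n/(z\kappa)$ are dominated by two geometric series, each with sum $O(z\kappa)$. At most $\log\frac{2n}{z\kappa^2}$ values of $L$ lie strictly in between. If there is such a value, then $\kappa<\sqrt{n/z}$, so $\mu=8\kappa$ and its minimum is $O(z\kappa)$. Finally, the terms $O(1)$ add up to $O(\log 2n)$, and $\log 2n\le\log\frac{2n}{z\kappa^2}+3\log z=O(B(n,z,\ell))$.
\end{proof}

In particular, $\hat z=O(z^2\log n)$ and $\hat z=O(z\sqrt\ell\log n)$. Putting $x=\kappa\sqrt{z/n}\le1$, we also get $B(n,z,\ell)=\sqrt{nz}\cdot x\log(2/x^2)$ and hence $\hat z=O(\sqrt{nz})$.

\section{Lower Bound}\label{sec:lower}

The reference used in \cite[Th.~2]{KVNP20} lists all binary strings of a given length. This forces RLZ to produce phrases of exactly that length, but it limits the length, and with it the number of useful shifts, to $O(\log n)$. Our reference lists only strings with a single~$1$, and the rest of the text carries its information in the distances between the ones.

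\begin{lemma}\label{lem:shifts}
Let $k\ge3$ and let $U$ and $V$ be strings over $\{0,\ldots,k-1\}$ such that $V$ has $t\ge1$ pairwise disjoint new fragments. For all integers $\ell\ge11k^2$ and $n\ge\ell+7k^2|UV|$, there is a binary string $T$ of length $n$ with $z(T)=O(k+z(UV))$ whose ReLZ parsing with prefix size $\ell$ has $\hat z\ge(k-1)t$ phrases.
\end{lemma}
\begin{proof}
For $1\le x\le3k-1$, define the \emph{block} $E_x=0^x10^{3k-x}$. Every block begins and ends with $0$. The reference is
\[
R=1E_11\cdot1E_21\cdots1E_{3k-1}1\cdot11\cdots1,
\]
where the final ones bring the length to $\ell$; this is possible since $(3k-1)(3k+3)\le11k^2$. For $1\le s\le k$, let $\varphi_s$ be the morphism that maps a digit $d\in\{0,\ldots,k-1\}$ to $E_sE_{s+k+d}$. Put
\[
T=R\cdot\varphi_1(UV)\,\varphi_2(V)\,\varphi_3(V)\cdots\varphi_k(V)\cdot00\cdots0,
\]
where the final zeros bring the length to $n$. This is possible since the images have total length at most $(6k+2)k|UV|\le7k^2|UV|$.

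To bound $z(T)$, we exhibit an LZ-like parsing. The reference consists of $O(k)$ stretches of equal symbols, and such a stretch takes at most two phrases; so do the final zeros. In $\varphi_1(UV)$, the image of an LZ phrase of $UV$ either occurs earlier or consists of two blocks, both of which occur in $R$. Further, $E_{x+1}0=0E_x$ implies $\varphi_{s+1}(V)\,0=0\,\varphi_s(V)$. So $\varphi_{s+1}(V)$ is a zero followed by a prefix of $\varphi_s(V)$, and it takes two phrases. Altogether, $z(T)=O(k+z(UV))$.

Consider the first stage of ReLZ. Whenever a $1$ in $R$ has zeros on both sides, the two adjacent stretches of zeros have total length exactly $3k$. Hence, every block $E_x$ occurs in $R$, but $E_x0$ does not. Each block of the images is followed by $0$ or by the end of $T$. By induction, RLZ parses the images exactly into their blocks.

Fix $s\in\{2,\ldots,k\}$ and a new fragment $F$ of $V$. The image of $F$ in $\varphi_s(V)$ corresponds to a fragment of $T'$ that consists of $2|F|$ blocks and begins with $E_s$. We claim that this fragment of $T'$ is new. An earlier occurrence cannot begin at an LZ phrase of $R$. Indeed, a phrase equal to $E_s$ is not the last phrase of $R$, since $R$ ends with $1$, and the next phrase is not a block, since $E_s0$ does not occur in $R$. Outside $R$, the metasymbol $E_s$ appears only as the first half of the image of a digit in $\varphi_s(V)$, because all second halves have indices above $k$. So an earlier occurrence would be the image of an earlier occurrence of $F$ in $V$, which does not exist.

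Thus, $T'$ has $(k-1)t$ pairwise disjoint new fragments, and $\hat z\ge(k-1)t$ by Lemma~\ref{lem:new}.
\end{proof}

The simplest choice of $U$ and $V$ already refutes the conjecture of~\cite{KVNP20}.

\begin{example}
Let $U$ be empty and let $V$ list the digits $0,1,\ldots,k-1$, so that each digit is a new fragment. Take $\ell=11k^2$ and $n=11k^3$. Lemma~\ref{lem:shifts} yields a binary string $T$ with $z(T)=O(k)$ and $\hat z\ge k(k-1)$. Hence, $\hat z/z(T)=\Omega(n^{1/3})$, with a prefix of size $\ell=\Theta(n^{2/3})=o(n)$.
\end{example}

To match the logarithm in Theorem~\ref{thm:upper}, we need a string $V$ that is cheap to parse after $U$ but expensive on its own. Shibata and Fujie~\cite{SF26} obtained such strings from the bit-reversal permutation. The next lemma is a variant of their construction in which the length, the LZ size, and the alphabet size can be chosen separately.

\begin{lemma}\label{lem:bitrev}
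Let $k\ge3$, let $N\ge2$ be a power of two, let $y$ be a positive multiple of $N$, and put $r=\lceil\log_{k-1}(2y)\rceil$. There are strings $U$ and $V$ over $\{0,\ldots,k-1\}$ such that $|UV|=O(yNr)$, $z(UV)=O(y)$, and $V$ has $\frac y2\log N$ pairwise disjoint new fragments.
\end{lemma}
\begin{proof}
We first use $2N$ letters $a_i$ and $b_i$, for $0\le i<N$. Let $\rev(i)$ be the number obtained by reversing the $(\log N)$-bit representation of $i$. For $0\le x\le N$, let $G_x$ be the string of length $N$ with $G_x[i+1]=a_i$ if $\rev(i)<x$, and $G_x[i+1]=b_i$ otherwise. Put $U_0=G_0G_1\cdots G_N$. Let $V_0$ be the concatenation of all $G_x$ with $0<x<N$ in non-increasing order of $d(x)$, the largest power of two dividing $x$. Since $G_x$ and $G_{x+1}$ differ in one position, $z(U_0V_0)=O(N)$.

Fix $x$ with $0<x<N$ and put $d=d(x)$. As $x-d$ is a multiple of $2d$, the $2d$ indices $i$ with $x-d\le\rev(i)<x+d$ form a residue class modulo $N/(2d)$. For such an index, $\rev(i)<x$ holds exactly when the bit of weight $N/(2d)$ in $i$ is zero, and this bit alternates along the class. Pair the first index of the class with the second, the third with the fourth, and so on. The pairs span $d$ disjoint fragments of $G_x$. Each contains a letter $a_i$ with $\rev(i)\ge x-d$ and a letter $b_{i'}$ with $\rev(i')<x+d$.

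The subscripts force any occurrence of such a fragment in $V_0$ to lie at the same offset in some $G_{x'}$. Then $\rev(i)<x'\le\rev(i')$, so $|x'-x|<d$. But every $G_{x'}$ preceding $G_x$ in $V_0$ has $x'\ne x$ divisible by $d$. Hence, the $d$ fragments are new in $V_0$. For each $d=1,2,4,\ldots,N/2$, there are $N/(2d)$ numbers $x$ with $d(x)=d$. So $V_0$ has $\frac N2\log N$ disjoint new fragments.

Take $y/N$ copies of the pair $U_0,V_0$ over disjoint alphabets. Let $U_1$ be the concatenation of the copies of $U_0$, and $V_1$ that of the copies of $V_0$. The string $U_1V_1$ has $2y$ distinct letters, length $O(yN)$, and $O(y)$ LZ phrases, and $V_1$ has $\frac y2\log N$ disjoint new fragments.

It remains to reduce the alphabet. Number the letters from $0$ to $2y-1$, and encode letter $j$ as the digit $k-1$ followed by the $r$-digit representation of $j$ in base $k-1$. Let $C$ list the codewords in increasing order. The first codeword takes $O(1)$ phrases, and every other one consists of a prefix of its predecessor, one digit, and a possibly empty stretch of zeros. So $z(C)=O(y)$. Let $U$ be $C$ followed by the encoding of $U_1$, and let $V$ be the encoding of $V_1$. Then $|UV|=O(yNr)$ and $z(UV)\le z(C)+z(U_1V_1)=O(y)$. The digit $k-1$ appears only at the beginnings of codewords, so the encodings of new fragments of $V_1$ are new in $V$.
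\end{proof}

\begin{theorem}\label{thm:lower}
Fix $\varepsilon\in(0,1/2]$. For all sufficiently large $n$, all $z$ with $n^\varepsilon\le z\le n^{1-\varepsilon}$, and all integers $\ell$ with $100\le\ell\le n/2$, there is a binary string $T$ of length $n$ with $z(T)\le z$ whose ReLZ parsing with prefix size $\ell$ has $\hat z=\Omega(B(n,z,\ell))$ phrases. The hidden constant depends only on $\varepsilon$.
\end{theorem}
\begin{proof}
Let $\alpha\in(0,1/4]$ be a sufficiently small constant depending on $\varepsilon$. Put $M=n/(z\kappa^2)$, so that $1\le M\le n$. Let $N$ be the largest power of two not exceeding $2M^{\varepsilon/4}$. Then $\log N\ge\max\{1,\frac\varepsilon4\log M\}=\Omega(\log2M)$, and $N\le2n^{\varepsilon/4}\le\alpha z$ for large $n$. Put
\[
k=\max\{3,\lfloor\alpha\kappa\rfloor\}\qquad\text{and}\qquad y=N\lfloor\alpha z/N\rfloor.
\]
We have $k-1\ge\alpha\kappa/2$ and $\alpha z/2\le y\le\alpha z$. Let $U$, $V$, and $r$ be as in Lemma~\ref{lem:bitrev}.

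Let us check the assumptions of Lemma~\ref{lem:shifts}. First, $11k^2\le\max\{99,11\ell/16\}\le\ell$. Since $\ell\le n/2$, it remains to show that $7k^2|UV|=O(k^2yNr)$ is at most $n/2$. If $\kappa\ge n^{\varepsilon/4}$, then for large $n$ we have $n^{\varepsilon/5}+1\le k\le\alpha\kappa$, and so $r\le5/\varepsilon+1$. Using $N\le2M$, we get
\[
k^2yNr\le2\alpha^3\kappa^2zMr\le2\alpha^3(5/\varepsilon+1)\,n,
\]
which suffices when $\alpha$ is small. If $\kappa<n^{\varepsilon/4}$, then
\[
k^2yNr=O(n^{\varepsilon/2}\cdot n^{1-\varepsilon}\cdot n^{\varepsilon/4}\log n)=o(n).
\]

Lemma~\ref{lem:shifts} now gives a binary string $T$ of length $n$ with $z(T)=O(k+y)=O(\alpha z)$. The constant here is absolute, so $z(T)\le z$ when $\alpha$ is small. Finally, $\hat z\ge(k-1)\frac y2\log N=\Omega(z\kappa\log2M)=\Omega(B(n,z,\ell))$.
\end{proof}

The lower bound applies to every LZ-like parsing of $T'$. It therefore also holds for the recursive variant of ReLZ from~\cite{KVNP20}, with $\ell$ denoting the prefix size of the first level.

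Maximizing over $z$ in Theorems~\ref{thm:upper} and~\ref{thm:lower}, we obtain the approximation ratio.

\begin{theorem}\label{thm:ratio}
Let $100\le\ell\le n/2$ and $\lambda=\min\{\sqrt\ell,n^{1/3}\}$. For ReLZ with prefix size $\ell$, the maximum of $\hat z/z(T)$ over all strings $T$ of length $n$ is
\[
\Theta\Bigl(\lambda\log\frac{2n}{\lambda^3}\Bigr).
\]
The maximum over all strings of length $n$ and all prefix sizes $1\le\ell\le n$ is $\Theta(n^{1/3})$. Both statements hold for every alphabet with at least two symbols.
\end{theorem}
\begin{proof}
For the upper bounds, take any $\ell$ with $1\le\ell\le n$ and apply Theorem~\ref{thm:upper} with $z=z(T)$. We have $\kappa\le z$ and, since $\min\{z,\sqrt{n/z}\}\le n^{1/3}$, also $\kappa\le\lambda$. Hence,
\[
\frac{B(n,z,\ell)}{z}\le\kappa\log\frac{2n}{\kappa^3}=\kappa\log\frac{2n}{\lambda^3}+3\kappa\log\frac\lambda\kappa\le\lambda\log\frac{2n}{\lambda^3}+3\lambda\le4\lambda\log\frac{2n}{\lambda^3}.
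\]
The same calculation with $n^{1/3}$ in place of $\lambda$ gives $B(n,z,\ell)/z\le4n^{1/3}$.

For the lower bounds, apply Theorem~\ref{thm:lower} with $\varepsilon=1/3$ and $z=n^{1/3}$. Then $\kappa=\lambda$ and $n/(z\kappa^2)=(n/\lambda^3)^{2/3}$, so the resulting binary string satisfies $\hat z/z(T)\ge\hat z/z=\Omega(\lambda\log\frac{2n}{\lambda^3})$. For $n^{2/3}\le\ell\le n/2$, this is $\Omega(n^{1/3})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHH19}
H.~Bannai, M.~Hirayama, D.~Hucke, S.~Inenaga, A.~Je\.{z}, M.~Lohrey, and C.~P. Reh.
The smallest grammar problem revisited.
arXiv:1908.06428, 2019.

\bibitem{BGJ26}
P.~Bille, I.~L. G{\o}rtz, R.~Jessen, J.~Li, S.~R. Tarnow, and R.~Zhou.
Logarithmic separation between LZ77 and LZ-End and grammar compression.
arXiv:2610.32818, 2026.

\bibitem{EN26}
J.~Ellert and L.~Nalbach.
Practical and space-efficient LZ77 and LZ pre-compression via string synchronizing sets.
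arXiv:2609.30193, 2026.

\bibitem{FW65}
N.~J. Fine and H.~S. Wilf.
Uniqueness theorems for periodic functions.
\emph{Proc. Amer. Math. Soc.}, 16:109--114, 1965.

\bibitem{FGGK15}
J.~Fischer, T.~Gagie, P.~Gawrychowski, and T.~Kociumaka.
Approximating LZ77 via small-space multiple-pattern matching.
In \emph{Proc. ESA}, 2015.

\bibitem{Gagie22}
T.~Gagie.
Space-efficient RLZ-to-LZ77 conversion.
arXiv:2211.13254, 2022.

\bibitem{KK20}
D.~Kempa and T.~Kociumaka.
Resolution of the Burrows--Wheeler transform conjecture.
In \emph{Proc. FOCS}, 2020. arXiv:1910.10631.

\bibitem{KP18}
D.~Kempa and N.~Prezza.
At the roots of dictionary compression: string attractors.
In \emph{Proc. STOC}, 2018.

\bibitem{KS22}
D.~Kempa and B.~Saha.
An upper bound and linear-space queries on the LZ-End parsing.
In \emph{Proc. SODA}, 2022.

\bibitem{KNP23}
T.~Kociumaka, G.~Navarro, and N.~Prezza.
Toward a definitive compressibility measure for repetitive sequences.
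\emph{IEEE Trans. Inf. Theory}, 69(4), 2023.

\bibitem{KVNP20}
D.~Kosolobov, D.~Valenzuela, G.~Navarro, and S.~J. Puglisi.
Lempel--Ziv-like parsing in small space.
\emph{Algorithmica}, 82, 2020. arXiv:1903.01909.

\bibitem{KPZ10}
S.~Kuruppu, S.~J. Puglisi, and J.~Zobel.
Relative Lempel--Ziv compression of genomes for large-scale storage and retrieval.
In \emph{Proc. SPIRE}, 2010.

\bibitem{LZ76}
A.~Lempel and J.~Ziv.
On the complexity of finite sequences.
\emph{IEEE Trans. Inf. Theory}, 22(1):75--81, 1976.

\bibitem{PL20}
J.~Pape-Lange.
On extensions of maximal repeats in compressed strings.
In \emph{Proc. CPM}, 2020. arXiv:2002.06265.

\bibitem{RRRS13}
S.~Raskhodnikova, D.~Ron, R.~Rubinfeld, and A.~Smith.
Sublinear algorithms for approximating string compressibility.
\emph{Algorithmica}, 65(3):685--709, 2013.

\bibitem{SF26}
H.~Shibata and Y.~Fujie.
Sensitivity and size relationships of the Lempel--Ziv factorization.
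arXiv:2608.03351, 2026.

\bibitem{LZ77}
J.~Ziv and A.~Lempel.
A universal algorithm for sequential data compression.
\emph{IEEE Trans. Inf. Theory}, 23(3):337--343, 1977.

\end{thebibliography}

\end{document}
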